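\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}

\title{Hering configurations of all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $n$ is large and $k\ge3$ divides $n-1$, then the complete digraph on $n$ vertices splits into $n$ disjoint unions of directed $k$-cycles, each missing one vertex, any two of which have exactly one pair of opposite arcs. This settles Hering's problem for all large $n$, including the case $k=n-1$ raised by Hering and Rosenfeld in 1979. In particular, every large complete graph has an orthogonal double cover by almost-Hamilton cycles. Both statements follow from a theorem in which the cycle lengths can be prescribed arbitrarily. The proof carries the absorption scheme of Joos, Kim, K\"uhn and Osthus for tree packings over to group labellings. It also uses biased random walks, hypergraph matchings and robustly matchable templates.
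\end{abstract}
\maketitle

\section{Introduction}

Let $\vec K_n$ be the complete digraph on $n$ vertices. A \emph{near-factor} is a digraph consisting of one isolated vertex and vertex-disjoint directed cycles of length at least three. A partition of the arcs of $\vec K_n$ into spanning near-factors $F_1,\dots,F_n$ is an \emph{orthogonal decomposition} if, for all $i\ne j$, exactly one arc of $F_i$ has its reverse in $F_j$. Ignoring directions then gives an \emph{orthogonal double cover} of $K_n$, that is, $n$ subgraphs which cover every edge twice and pairwise share exactly one edge. Such covers arise in statistical design and in database theory; see~\cite{survey} for a survey.

The standard constructions use finite fields, which restrict the order, or pairwise balanced designs, which produce short cycles. We use absorption instead, and obtain every cycle structure for every large order.

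\subsection{Hering's problem}
The basic existence question concerns cycles of equal length. Its solutions are called \emph{Hering configurations} of type $k$ and order $n$.

\begin{problem}[Hering~\cite{Her}; see~\cite{GGM}]\label{prob}
For which $n$ and $k\ge3$ does $\vec K_n$ have an orthogonal decomposition in which every cycle has length $k$?
\end{problem}

Clearly $k$ must divide $n-1$. Granville, Gronau and Mullin~\cite{GGM} showed that this suffices when $k=4$, and also when $k$ is fixed and $n\ge n_0(k)$. The opposite extreme $k=n-1$ was asked for by Hering and Rosenfeld~\cite{HR}. Alspach, Heinrich and Rosenfeld~\cite{AHR} solved it when $n>3$ is a prime power. We remove the dependence of $n_0$ on $k$.

\begin{theorem}\label{thm:hering}
There is $n_0$ such that, for all $n\ge n_0$ and $k\ge3$, a Hering configuration of type $k$ and order $n$ exists if and only if $k$ divides $n-1$.
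\end{theorem}

The undirected form of the case $k=n-1$ has been studied in its own right (see~\cite{survey}). For instance, Bey, Hartmann, Leck and Leck~\cite{BHLL} solved it for $n=p+1$, where $p$ is a prime which is large or congruent to $3$ modulo $4$. We know of no earlier result that covers all large $n$ in even one residue class.

\begin{corollary}\label{cor:odc}
For all large $n$, the graph $K_n$ has an orthogonal double cover by cycles of length $n-1$.
\end{corollary}

\subsection{Arbitrary cycle lengths}
Our main result implies both of the above statements.

\begin{theorem}\label{thm:main}
There is $n_0$ such that, for every near-factor $F$ on $n\ge n_0$ vertices, $\vec K_n$ has an orthogonal decomposition into copies of $F$.
\end{theorem}

This is an orthogonal counterpart of the Oberwolfach problem, which was solved for large orders by Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} and by Keevash and Staden~\cite{KS}. Those results give no control over how two factors meet.

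Theorem~\ref{thm:main} has a consequence for Latin squares. A Latin square $L$ is \emph{self-orthogonal} if the pairs $(L(x,y),L(y,x))$ are all distinct. Such squares exist for all orders other than $2,3,6$~\cite{BCH}. Each symbol $i$ of $L$ defines a permutation, which sends $x$ to the $y$ with $L(x,y)=i$.

\begin{corollary}\label{cor:sols}
Let $n$ be large and let $\pi$ be a permutation of $n$ points. There is a self-orthogonal Latin square of order $n$ in which every symbol has the cycle type of $\pi$ if and only if $\pi$ has exactly one fixed point and no $2$-cycle.
\end{corollary}

\subsection{Related work and open problems}
Probabilistic methods were brought to orthogonal double covers by Montgomery, Pokrovskiy and Sudakov~\cite{MPS1} and by M\"uyesser and Pokrovskiy~\cite{MP2}. Their results concern trees and require $n$ to be a power of two. M\"uyesser~\cite{Muy} used absorption to find orthomorphisms whose cycles have a prescribed length, which is a related labelling problem without the orthogonality condition.

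We do not estimate $n_0$, and Problem~\ref{prob} remains open for small orders. It would also be interesting to extend Theorem~\ref{thm:main} to $n$ different near-factors, or to all oriented graphs with $n$ vertices, $n-1$ arcs and bounded degree.

\section{Outline of the argument}

\subsection{One long cycle}
Suppose first that $n$ is odd and $F$ has a single cycle. We label $F$ by $\Z_n$ and take all translates. They form an orthogonal decomposition if the arcs can be matched into pairs of opposite difference, with no difference and no distance between partners repeated. So there are three kinds of resource (labels, differences and distances), and each resource must be used exactly once.

We follow the scheme by which Joos, Kim, K\"uhn and Osthus~\cite{JKKO} packed bounded degree trees. They hold back some leaves, whose final placement absorbs any leftover lying in a small prescribed region. They embed most of the trees with the help of random walks, making the error of this step far smaller than the structure set aside. They then use further spare pieces to push the leftover into the prescribed region.

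A cycle has no leaves, so we hold back vertices whose two neighbours are already labelled. Reflecting such a vertex in the midpoint of its neighbours only interchanges the differences of its two arcs. From such moves we build an absorber for a small random set $Z$ of resources. We label most of $F$ by random walks, biased so as to cancel the irregularity that the absorber creates. One round of covering then moves the leftover into $Z$. Thus we do not need the nested sets of~\cite{JKKO}, and a template of Montgomery~\cite{Mon} takes the place of their orientation lemma.

Absorbers assembled from small switchers and templates also appear in~\cite{MPS2,MP1}. The biasing is a variant of the regularity boosting in~\cite{GKLO}.

\subsection{The general setting}
Two further difficulties arise. First, arcs that still lack a partner can be given one inside a long path, but $F$ may contain no long path. We then glue short cycles together to imitate one.

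Second, the above plan is impossible in $\Z_n$ for even $n$: the differences along a cycle sum to $0$, whereas the elements of $\Z_n$ sum to $n/2$. If $4\mid n$, we use the group $\Z_2\times\Z_{n/2}$ instead. If $n\equiv2\pmod4$, every abelian group has this defect. In this case we break the symmetry at ten vertices, which are placed differently in even and odd translates.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains definitions and tools. Section~\ref{sec:seed} reduces Theorem~\ref{thm:main} to a labelling problem. Section~\ref{sec:patch} shows how to find missing partners, Section~\ref{sec:approx} gives the approximate labelling, and Section~\ref{sec:abs} constructs the absorber. These are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}
Throughout, $n$ is large. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise. Put
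\[
\Gamma:=\Z_2\times\Z_{n/2}\ \text{ if }4\mid n,\qquad \Gamma:=\Z_n\ \text{ otherwise},\qquad Q:=\Gamma/2\Gamma .
\]
Then $|Q|\le4$, and multiplication by an integer $k\ne0$ has a kernel of size at most $2|k|$ in $\Gamma$.

There are three \emph{types} of \emph{resource}. The \emph{labels} form the set $\cV:=\Gamma$. The \emph{differences} and the \emph{distances} form two disjoint copies $\cD$ and $\cS$ of the set $\{\pm a:a\in\Gamma,\ 2a\ne0\}$, whose members are unordered pairs. We often name $\pm a$ by a representative. The \emph{class} of a resource consists of its type and its image in $Q$. Every class has at least $n/9$ members, and there are fewer than $2n$ resources.

A \emph{labelling} of a digraph assigns labels to some vertices and matches some arcs into \emph{pairs}. An arc from a vertex labelled $x$ to one labelled $x+d$ has \emph{increment} $d$. The two arcs of a pair must have the form
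\[
x\to x+d,\qquad y+d\to y,\qquad\text{where }2d\ne0\text{ and }2(x-y)\ne0 .
\]
The pair \emph{uses} the difference $\pm d$ and the distance $\pm(x-y)$. An unpaired arc with both ends labelled is \emph{open}. Its increment $d$ must satisfy $2d\neq 0$, and it uses the difference $\pm d$. A vertex uses its label. A labelling is \emph{proper} if no resource is used twice.

A \emph{cell} is a directed path with one or two arcs, and its ends are its \emph{pins}. If the pins of a two-arc cell have labels $a,b$, then the difference $\pm(a-b)$ is the \emph{chord} of the cell. We keep track of chords because a cell may have to be placed on a triangle.

\subsection{Matching tools}

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $r\in\mathbb N$ and $\eps>0$ there is $\delta>0$ with the following property. Let $H$ be a hypergraph with edges of size at most $r$, and let $w:E(H)\to[0,1]$. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two given vertices have total weight at most $\delta$. Then $H$ has a matching of size at least $(1-\eps)\sum_ew(e)$.
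\end{theorem}

\begin{lemma}[Montgomery~\cite{Mon}]\label{lem:template}
For all large $m$ there is a bipartite graph of maximum degree at most $100$ with parts $I$ and $J\cup J'$, where $|I|=3m$, $|J|=|J'|=2m$ and $J\cap J'=\emptyset$, such that $I$ has a perfect matching to $J\cup J''$ for every $J''\subseteq J'$ of size $m$.
\end{lemma}

\subsection{Generic systems}
A \emph{form} is an expression $k_1t_1+\dots+k_mt_m+a$ with $k_i\in\Z$, $a\in\Gamma$ and variables $t_i$ ranging over $\Gamma$. Its \emph{linear part} is $(k_1,\dots,k_m)$. Fix an absolute constant $C$, large enough for all the explicit lists of forms below. A \emph{system} is a list of at most $C$ forms in at most $C$ variables, with all $|k_i|\le C$, in which each form is assigned a type. It is \emph{generic} if
\begin{enumerate}[label=(G\arabic*)]
\item every form has nonzero linear part, and
\item no two forms of the same type are identical, and no two forms of type $\cD$, or of type $\cS$, are negatives of each other.
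\end{enumerate}
Substituting $2t+a$ for a variable $t$ preserves (G1) and (G2), so we may confine variables to cosets of $2\Gamma$.

An assignment of the variables is \emph{good} if the values of the forms are distinct resources of the specified types. A set $R$ of resources is \emph{$\gamma$-rich} if, for every generic system and every set $X$ of at most $\gamma n$ resources, some good assignment has all its values in $R\sm X$.

\begin{lemma}\label{lem:rich}
\begin{enumerate}[label=\rm(\roman*)]
\item The set of all resources is $\gamma_0$-rich for an absolute constant $\gamma_0>0$.
\item If $1/n\ll\gamma\ll p<1$, there is a $\gamma$-rich set of at most $3pn$ resources with at least $pn/10$ members in each class.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a generic system in $m$ variables. A form with bounded coefficients and nonzero linear part takes any given value under $O(n^{m-1})$ assignments. Apply this to the forms, their doubles, and their sums and differences. We see that all but $O(n^{m-1})$ assignments are good, and that each resource occurs in $O(n^{m-1})$ of them. This gives (i).

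For (ii), select each resource independently with probability $p$. The number of good assignments with all values selected has mean at least $p^Cn^m/2$, and one selection changes it by $O(n^{m-1})$. By Azuma's inequality, it is at least $p^Cn^m/4$ with probability $1-e^{-\Omega_p(n)}$. There are $n^{O(1)}$ systems, so with high probability this holds for all of them, as do the size conditions. A set of $\gamma n$ resources excludes only $O(\gamma n^m)$ assignments.
\end{proof}

\section{From labellings to decompositions}\label{sec:seed}

The next lemma deals with the elements of order two once and for all. It provides a few labelled cells, called the \emph{seed}. Their arcs are called \emph{special} and are regarded as neither open nor paired.

\begin{lemma}\label{lem:seed}
There is a seed of at most $11$ labelled cells, which is declared to use $\sigma$ differences and $\sigma$ distances for some $\sigma\in\{0,10\}$, such that the following hold.
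\begin{enumerate}[label=\rm(S\arabic*)]
\item These resources, the labels of the seed and its chords are all distinct.
\item There are $n-1-2(|\cD|-\sigma)$ special arcs, and their increments sum to $0$.
\item Suppose that a near-factor $F$ on $n$ vertices has a proper labelling $f$ of all its vertices, which contains the seed and in which every non-special arc is paired. Then $\vec K_n$ has an orthogonal decomposition into copies of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once (S2) holds, a labelling as in (S3) has $|\cD|-\sigma$ pairs, so it uses every resource exactly once. For $i\in\Gamma$, let $F_i$ be the image of $F$ under $v\mapsto f(v)+i$, with one modification in Case~3.

The translates of a pair with difference $\pm d$ and distance $\pm s$ cover each arc of increment $d$ or $-d$ once. Of its two arcs in $F_i$, one has its reverse in $F_{i+s}$ and the other in $F_{i-s}$. Similarly, if $\iota$ has order two, the translates of an arc of increment $\iota$ cover each arc of that increment once, and the copy in $F_i$ has its reverse in $F_{i+\iota}$. So it suffices for the seed to account in this way for the elements of order two and for its own differences and distances.

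\step{Case 1: $n$ is odd} Take the empty seed.

\step{Case 2: $4\mid n$} The group $\Gamma$ has three elements of order two, and their sum is $0$. Take three one-arc cells with these increments and with distinct labels, and put $\sigma=0$.

\step{Case 3: $n\equiv2\pmod4$} Let $h:=n/2$, which is odd. Take a one-arc cell of increment $h$. For even elements $x_k,\theta_k$ ($k\in\Z_5$), take also the ten cells
\[
E_k:\ x_k-\theta_k\ \to\ x_k\ \to\ x_k-\theta_{k-1},\qquad
O_k:\ x_k-\theta_{k-2}\ \to\ x_k+h\ \to\ x_k-\theta_{k-4},
\]
and then add $h$ to the label of the first pin of $E_0$. The twenty increments in these cells sum to $h$, so (S2) holds with $\sigma=10$.

For each $k$, \emph{link} the first arc of $E_k$ with the second arc of $E_{k+1}$, and the first arc of $O_{k+2}$ with the second arc of $O_{k+4}$. The seed uses the ten differences $\theta_k,\theta_k+h$. For each link whose pins have labels $u,u'$, it uses the distance $u-u'$. Up to sign and to adding $h$, these distances are $x_k-x_{k+1}$ and $x_k-x_{k+2}$, and the chords are $\theta_k-\theta_{k+1}$ and $\theta_k-\theta_{k+2}$. So the labels, differences, distances and chords form a generic system, and Lemma~\ref{lem:rich} gives (S1).

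In $F_i$, we place the middle vertex $v$ of each of the ten cells at $f(v)+i+ih$. For odd $i$ this interchanges the positions of the middle vertices of $E_k$ and $O_k$, so $F_i$ is still a copy of $F$. Consider an arc with pin label $u$ and middle label $x$. If its pin lies at $y=u+i$, then its middle vertex lies at
\[
y+\theta+yh,\qquad\text{where }\theta:=x-u+uh .
\]
We have $\theta=\theta_k$ for both arcs of the first link with index $k$, and $\theta=\theta_k+h$ for both arcs of the second. This includes the altered pin, since it is the only odd one.

Hence a link covers the arcs $y\to y+\theta+yh$ ($y\in\Gamma$) and their reverses once each. The two links with index $k$ together cover each arc of increment $\pm\theta_k$ or $\pm(\theta_k+h)$ once. Finally, if a link has pin labels $u,u'$, then its two arcs in $F_i$ have their reverses in $F_{i+u-u'}$ and $F_{i-u+u'}$.
\end{proof}

\section{Finding partners for open arcs}\label{sec:patch}

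Fix a near-factor $F$ on $n$ vertices. We first mark out \emph{segments} of $F$. Each has a \emph{site}, on which a cell can be placed, and one or more \emph{patches}, which supply partners.

We are in the \emph{long case} if at least $n/3$ vertices lie on cycles of length at least $52$. Cut each such cycle into arc-disjoint paths with between $52$ and $103$ arcs. These are the segments, and we list them cycle by cycle in their cyclic order. The first two arcs of a segment form its site, and the rest is its patch. The \emph{interior} of a patch consists of its internal vertices.

Otherwise we are in the \emph{short case}, and for some $3\le\ell\le51$ at least $n/100$ vertices lie on $\ell$-cycles. Form as many disjoint segments of $481$ such cycles as possible. Two consecutive arcs of one cycle form the site. The other cycles form ten patches of $48$ cycles each. The interior of a patch consists of all its vertices.

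In both cases the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item There are $\Omega(n)$ segments, each of size $O(1)$. The sites are vertex-disjoint, avoid the interiors of patches, and are not joined to each other by arcs.
\item A segment with $t$ patches has at most $6t-4$ arcs outside its patches.
\item A union of consecutive segments meets at most four arcs outside it.
\end{enumerate}
A patch $P$ is \emph{ready} if its interior is unlabelled and, in the long case, its ends are labelled. Let $\delta(P)$ be the last label minus the first label in the long case, and $\delta(P):=0$ in the short case.

\begin{lemma}\label{lem:patch}
Let $R$ be $\gamma$-rich. Given a proper labelling of $F$, let $X$ be a set of at most $\gamma n$ resources including all those in use. Each of the following extensions can be made properly, with all new resources in $R\sm X$.
\begin{enumerate}[label=\rm(\roman*)]
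\item Label a given unlabelled vertex, leaving its arcs to labelled vertices open.
\item Given a ready patch $P$ and $m\le10$ open arcs, label the interior of $P$ so that these arcs become paired and at most four arcs of $P$ are open.
\item Do as in {\rm(ii)} with no arc of $P$ open, provided that $m+e(P)$ is even and the increments of the $m$ arcs sum to $-\delta(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the label $t$ and at most two differences $t-a$ and $b-t$, where $a\ne b$ are the labels of the neighbours. This system is generic.

For (ii) and (iii), let $o_1,\dots,o_m$ be the increments of the given arcs. Put $N:=e(P)$ in the long case and $N:=48(\ell-2)+2$ in the short case. Then $N\ge50$ and $N\equiv e(P)\pmod2$. For (ii), choose $m'\in\{3,4\}$ with $N-m-m'$ even. For (iii), put $m':=0$. Let $r:=m+m'$ and $q:=(N-r)/2$, so that $q\ge r+2$.

Take variables $u_1,\dots,u_q$, and put $e_j:=-o_j$ for $j\le m$. Let $e_{m+1},\dots,e_r$ be further variables, the last of which is eliminated by the equation $\sum_je_j=\delta(P)$. In (iii) this equation holds by assumption. Consider the walk $p_0,\dots,p_N$ with increments
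\[
u_1,e_1,\ \dots,\ u_r,e_r,\ u_{r+1},\dots,u_q,\ -u_1,\dots,-u_q .
\]
Here $p_0$ is the first label of $P$ in the long case, and $p_0:=0$ in the short case. Thus $p_N=p_0+\delta(P)$. Pair $u_j$ with $-u_j$, pair $e_j$ with the $j$th given arc for $j\le m$, and leave the other $m'$ arcs open.

Call the part of a form involving $u_1,\dots,u_q$ its \emph{$u$-part}. We record two facts.
\begin{enumerate}[label=(\alph*)]
\item The $u$-parts of $p_1,\dots,p_{N-1}$ are nonempty initial or final portions of the sum $u_1+\dots+u_q$. Two of these points have the same $u$-part only if they differ by some $e_j$, which is not the zero form.
\item The distance of the pair $u_j,-u_j$ has $u$-part $\sum_{i<j}u_i-\sum_{i>j}u_i$. That of the pair containing $e_j$ has $u$-part $\sum_{i\le j}u_i$. All these are nonzero and distinct up to sign.
\end{enumerate}
The new differences are $u_1,\dots,u_q,e_{m+1},\dots,e_r$. They are nonconstant and distinct up to sign, as $m'\in\{0,3,4\}$. In the long case we therefore have a generic system, and we label $P$ by $p_0,\dots,p_N$.

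In the short case $p_N=p_0=0$. Cut this closed walk into $48$ cycles of length $\ell$ along the diagonals from $p_0$ to $p_i$, for $i=k(\ell-2)+1$ and $1\le k\le47$. Translate the $k$th cycle by a new variable $c_k$, and use it to label the $k$th cycle of $P$. Each diagonal occurs in two cycles, in opposite directions, and we pair these two arcs. This pair uses the difference $p_i$ and the distance $c_{k+1}-c_k$.

The labels are distinct forms by (a). The distances are distinct up to sign by (b), since the new ones have zero $u$-part. By (a), the new differences $p_i$ are distinct up to sign from each other and from $e_{m+1},\dots,e_r$. As $2\le i\le N-2$, none of them is identical to any $\pm u_j$. So this system is generic too.
\end{proof}

By \emph{filling} a patch we mean applying (ii) to ten open arcs, or to all of them if there are fewer. Thus
\begin{equation}\label{eq:fill}
\text{filling $t\ge1$ patches reduces $M$ open arcs to at most }\max\{M-6t,\,4\}.
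\end{equation}

\section{Labelling almost all vertices}\label{sec:approx}

The following lemma uses up nearly all of a given set of resources. Its point is that the error $\eps$ may be much smaller than the proportion of resources that are unavailable.

\begin{lemma}\label{lem:approx}
There is an absolute constant $\alpha_0>0$ such that the following holds whenever $1/n\ll\eps,1/K$. Let $U$ contain all but at most $\alpha_0n$ resources. Let $F'$ be a disjoint union of directed paths and directed cycles of length at least three, each with at most $K$ vertices. Suppose that $|U\cap\cV|$ is within $\sqrt n$ of $|F'|$, and that $|U\cap\cD|$ and $|U\cap\cS|$ are within $\sqrt n$ of $e(F')/2$. Then some union of components of $F'$ has a proper labelling of all its vertices, with all arcs paired, which uses only resources of $U$ and all but at most $\eps n$ of them.
\end{lemma}

We label two isomorphic components at a time, one by a random walk and the other by its reflection. Avoiding the resources outside $U$ distorts the walk slightly. We cancel this by mixing many walks, each biased against the error of the previous one.

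\begin{proof}
Let $\eta>0$ be a small absolute constant and put $\alpha_0:=\eta^2$. Implicit constants below do not depend on $\eta$. For each type $T$, let $U_T\subseteq\Gamma$ consist of the elements representing a resource of type $T$ in $U$. Then $|\Gamma\sm U_T|\le3\alpha_0n$.

Group all but at most $2K$ components into \emph{blocks} of two isomorphic components. Fix a block, with vertices $v_1,\dots,v_k$ in order along one component and corresponding vertices $v_1',\dots,v_k'$ in the other. Label $v_i$ by $x_i$ and $v_i'$ by $c-x_i$, and pair corresponding arcs. The \emph{forms of step $i$} are the labels $x_i$ and $c-x_i$, together with the difference $x_i-x_j$ and the distance $c-x_i-x_j$ for each neighbour $v_j$ of $v_i$ with $j<i$. There are at most six of them, and each is a bijective function of $x_i$.

\step{Step 1. A biased walk}
A \emph{bias} is a triple of functions $g_T:\Gamma\to[-\eta,\eta]$, one for each type, such that $g_T$ vanishes outside $U_T$ and sums to $0$. For a form $L$ of type $T$, write $g(L):=g_T(L)$, and call $L$ \emph{valid} if its value lies in $U_T$. Given a bias, choose $c$ uniformly at random. Then choose $x_1,\dots,x_k$ in turn, giving each value of $x_i$ probability proportional to
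\[
\mathbf 1[\text{all forms of step $i$ are valid}]\cdot\Big(1+\sum_{L\text{ of step }i}g(L)\Big).
\]
Whatever the past, these weights sum to $(1+O(\alpha_0))n$. So each conditional probability is at most $(1+O(\eta))/n$. Consequently, $c$ and any $r\le2$ of the $x_j$ take prescribed values with probability at most $(1+O(\eta))/n^{r+1}$.

Fix a form $L$ of step $i$, of type $T$, and fix $w\in U_T$. The equation $L=w$ expresses $x_i$ in terms of the past. It turns every other form $L'$ of step $i$ into a form in $c$ and the labels $a,b$ of the earlier neighbours, in which some variable has coefficient $\pm1$. Indeed, up to sign and constants, $L'$ becomes one of
\[
c,\quad a,\quad c-a,\quad a-b,\quad c-2a,\quad c-a-b,
\]
possibly with $a$ and $b$ interchanged. So this function of the past takes each value with probability at most $(1+O(\eta))/n$. It is therefore invalid with probability $O(\alpha_0)$. Its law is also within $O(\eta)$ of uniform in total variation, so $\mathbb E\,g(L')=O(\eta^2)$. Averaging over the past gives
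\begin{equation}\label{eq:marg}
\mathbb P[L=w]=\frac{1+g_T(w)+O(\eta^2)}n .
\end{equation}

\step{Step 2. Cancelling the error}
For $w\in U_T$, let $\pi_T(w)$ be the average of $n\,\mathbb P[L=w]$ over the forms $L$ of type $T$ in the block, and put
\[
e_T(w):=\pi_T(w)-n/|U_T|-g_T(w).
\]
Put $e_T:=0$ outside $U_T$, and also if the block has no form of type $T$. Then $e_T$ sums to $0$, and $|e_T|=O(\eta^2)$ by \eqref{eq:marg}. Hence $-e$ is again a bias.

Start with $g^{(1)}:=0$ and define $g^{(j+1)}:=-e^{(j)}$, where $e^{(j)}$ is the error arising from $g^{(j)}$. The sum $\sum_{j\le n}(g^{(j)}+e^{(j)})$ telescopes to $e^{(n)}$. So the uniform mixture of the first $n$ walks satisfies $\pi_T(w)\le n/|U_T|+1/n$ for all $w\in U_T$. We use this mixture for the block. Summing over all blocks, the expected number of uses of any resource in $U$ is at most $1+O(n^{-1/2})$.

\step{Step 3. Rounding}
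Each outcome $(c,x_1,\dots,x_k)$ has probability at most $2^kn^{-k-1}$. The forms of a block are pairwise linearly independent over $\mathbb Q$. So one form takes a given value with probability $O_K(1/n)$, and two forms take given values with probability $O_K(1/n^2)$. In particular, the labelling of a block is proper with probability $1-O_K(1/n)$.

Define a hypergraph whose vertices are the blocks and the members of $U$. Each proper labelling of a block gives an edge, consisting of the block and the resources used. Weight this edge by its probability, scaled by a common factor $1-O(n^{-1/2})$ so that the weight at every vertex is at most $1$. The weight at each block is $1-o(1)$, and the weight at each pair of vertices is $O_K(1/n)$. By Theorem~\ref{thm:kahn}, some matching covers all but $o(n)$ blocks. By the assumptions on the size of $U$, it covers all but $o(n)$ members of $U$.
\end{proof}

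\section{Absorbing leftover resources}\label{sec:abs}

A \emph{gadget} is a collection of disjoint cells together with a family of \emph{states}. Each state is a proper labelling of all its vertices in which all arcs are paired. The labels of the pins must be the same in all states, and the chords must be distinct resources that no state uses. We combine gadgets by taking the disjoint union of their cells and specifying the states of the parts.

For a set $Y$ of resources, let $\overline Y$ be the vector counting its members in each class. An integer vector indexed by the classes is \emph{neutral} if its entries sum to zero within each type, and the images in $Q$ of the classes, weighted by its entries, sum to zero.

\begin{lemma}\label{lem:abs}
Suppose $1/n\ll\gamma\ll p\ll1$. Let $Z$ be a set of at most $3pn$ resources with at least $pn/11$ in each class. Let $Y_0\subseteq Z$ satisfy $|Y_0|\le\gamma n$, and let $X_0$ be a set of at most $100$ resources disjoint from $Z$. Then there are a set $A\supseteq Z$ of $O(pn)$ resources, disjoint from $X_0$, and a gadget with $O(pn)$ cells such that the following hold.
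\begin{enumerate}[label=\rm(A\arabic*)]
\item The labels of the pins lie in $A\sm Z$, and the chords lie outside $A\cup X_0$.
\item For every $Y\subseteq Z$ with $\overline Y-\overline{Y_0}$ neutral, some state uses precisely the resources in $A\sm Y$.
\end{enumerate}
\end{lemma}

\subsection{Two basic moves}
The \emph{flip} with parameters $(x,h,h',s,s')$ has the three cells
\[
x+h\to z\to x+h',\qquad x+h'-s\to x-s,\qquad x+s'\to x+h+s' .
\]
In its first state $z=x$, and in its second $z=x+h+h'$. In both states the first cell has increments $-h$ and $h'$, and its arcs are paired with the other two cells. The differences are $h,h'$ and the chord is $h-h'$. Changing the state replaces one label and two distances:
\[
x\mapsto x+h+h',\qquad s\mapsto s+h,\qquad s'\mapsto s'-h'.
\]

The \emph{shift} with parameters $(a_1,a_2,a_3,d_1,d_2,d_3)$, in state $\tau$, has the three cells
\begin{align*}
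a_1&\to a_1+d_1+\tau\to a_1+d_1+d_2,\\
a_2&\to a_2-d_1-\tau\to a_2-d_1+d_3,\\
a_3&\to a_3-d_3-\tau\to a_3-d_2-d_3 .
\end{align*}
Its arcs form three pairs, with differences $d_1+\tau$, $d_2-\tau$, $d_3+\tau$ and distances
\[
a_1-a_2+d_1+\tau,\qquad a_1-a_3+d_1+d_2+d_3+\tau,\qquad a_2-a_3-d_1+d_3 .
\]
The chords are $d_1+d_2$, $d_3-d_1$ and $d_2+d_3$. Thus three labels, three differences and two distances \emph{move} with $\tau$, each by $\pm\tau$.

\subsection{Selectors}
A \emph{selector} for distinct resources $w_1,\dots,w_k$ is a gadget with $k$ states, the $j$th of which uses $B\cup\{w_j\}$. Here $B$ is a fixed set of \emph{private} resources containing no $w_i$. A \emph{switcher} is a selector with $k=2$.

Suppose that a gadget uses one of $z_1,\dots,z_k$, depending on its state. Attach switchers for $(z_1,z_2),\dots,(z_{k-1},z_k)$. For any $j$, they can be set to use all the $z_i$ with $i\ne j$. This makes every $z_i$ private, and we say that $z_1,\dots,z_k$ have been \emph{compensated}.

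\begin{lemma}\label{lem:sel}
Let $w_1,\dots,w_k$ be distinct resources of the same class, where $k\le100$, and let $X$ be a set of at most $\gamma_0n/2$ resources. Then $w_1,\dots,w_k$ have a selector with $O(1)$ cells whose private resources and chords avoid $X$.
\end{lemma}

\begin{proof}
In each step we check that the resources and chords other than the prescribed ones form a generic system. Lemma~\ref{lem:rich}(i) then lets us choose them to avoid $X$, the prescribed resources, and the $O(1)$ resources chosen earlier.

\step{Step 1. Switchers for distances}
Write the two distances as $s$ and $s+2H$. Since they are distinct resources,
\begin{equation}\label{eq:nz}
s,\quad H,\quad s+H,\quad s+2H,\quad 2(s+H)\quad\text{are nonzero.}
\end{equation}
With variables $x,a,b$, take the two flips
\[
(x,\ a,\ b,\ s,\ s+a)\qquad\text{and}\qquad(x+a+b,\ H-a,\ -H-b,\ s+a-b,\ s-b+H),
\]
and change their states simultaneously. The labels $x$ and $x+a+b$ are interchanged. The distances move one place along the sequence
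\[
s,\quad s+a,\quad s+a-b,\quad s-b+H,\quad s+2H .
\]
So the net effect is to replace $s$ by $s+2H$.

The three middle terms have nonzero linear parts, distinct up to sign. After subtracting $x$, the labels are
\[
\{0,-s,s+2H\},\quad a+\{0,-H,s,s+H\},\quad b+\{0,H,-s,-s-H\},\quad a+b,\quad 2a+s,\quad 2b-s .
\]
These are distinct forms by \eqref{eq:nz}. The differences and chords are $a$, $H-a$, $b$, $-H-b$, $a-b$ and $2H-a+b$. They are distinct up to sign, as $2H\ne0$.

\step{Step 2. Switchers for labels}
Let the labels be $x$ and $x'$. With variables $t,s,s'$, take the flip with $h=2t$ and $h'=x'-x-2t$. The other labels have distinct nonzero linear parts, and so do the distances, even up to sign. The differences $h,h'$ have nonzero sum, and the chord has linear part $4t$. So the system is generic. Since $h,h'\in2\Gamma$, Step~1 lets us compensate $s,s+h$ and also $s',s'-h'$.

\step{Step 3. Switchers for differences}
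Let the differences be $d$ and $d'=d+\delta$, where $\delta\in2\Gamma$. With variables $a_1,a_2,a_3,u$, take the shift with $(d_1,d_2,d_3)=(d,u,u-\delta)$ and states $0$ and $\delta$. The two states use the differences $d,u,u-\delta$ and $d',u-\delta,u$.

The chords are $u+d$, $u-d'$ and $2u-\delta$. The labels are
\[
a_1+\{0,d,d',d+u\},\qquad a_2+\{0,-d,-d',u-d'\},\qquad a_3+\{0,\delta-u,-u,\delta-2u\}.
\]
The three distances have linear parts $a_1-a_2$, $a_1-a_3+2u$ and $a_2-a_3+u$. As $d$, $d'$, $\delta$ and $d+d'$ are nonzero, the system is generic. Compensate the moving labels and distances by Steps~1 and~2.

\step{Step 4. Selectors}
Take the shift with states $\tau=w_1,\dots,w_k$, and impose one relation on its six parameters:
\[
a_1=-d_1\ \text{ for labels},\qquad d_1=0\ \text{ for differences},\qquad a_2=a_1+d_1\ \text{ for distances}.
\]
Then one moving resource equals $w_j$ in state $w_j$. All other forms keep a nonzero linear part. The values of one moving resource in different states are distinct forms, and are not negatives of each other.

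Inspecting the lists above, the relation creates only the following further coincidences of linear parts within a type (up to sign for $\cD$ and $\cS$).
\begin{itemize}
\item If $d_1=0$: the labels $a_1$ and $a_1+w_j$; the labels $a_2$ and $a_2-w_j$; the chord $d_2$ and the difference $d_2-w_j$; the chord $d_3$ and the difference $d_3+w_j$.
\item If $a_2=a_1+d_1$: the labels $a_2$ and $a_2+w_j$; the labels $a_1$ and $a_1-w_j$.
\end{itemize}
In these cases $w_j$ is a difference or a distance, so $w_j\ne0$. Hence the system is generic. Each of the other seven moving resources takes $k$ values in one class, and we compensate them by Steps~1--3.
\end{proof}

\subsection{Proof of the absorbing lemma}
Selectors work within one class, so we also need to move resources between classes. A \emph{converter} is a flip, or a shift with two states $0$ and $\tau$, whose parameters (including $\tau$) are independent variables confined to given cosets of $2\Gamma$. Its resources and chords form a generic system. Its \emph{vector} is the change in the class counts between its two states. There are $O(1)$ kinds of converter.

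\begin{lemma}\label{lem:lattice}
Every neutral vector $z$ is an integer combination of converter vectors with coefficients $O(\|z\|_1)$.
\end{lemma}

\begin{proof}
Let $[x]_T$ be the unit vector of the class of type $T$ with image $x\in Q$. We work modulo the lattice generated by the converter vectors. Flips with $h'\in2\Gamma$ give
\[
[x+h]_\cV-[x]_\cV\equiv-\big([s+h]_\cS-[s]_\cS\big)\qquad\text{for all }x,s,h\in Q .
\]
So the left side depends only on $h$; call it $u(h)$. Then $u$ is additive. Hence $2u(h)\equiv0$ and $[s+h]_\cS-[s]_\cS\equiv u(h)$. Shifts now give
\[
5u(\tau)+\sum_{i=1}^3\big([d_i+\tau]_\cD-[d_i]_\cD\big)\equiv0\qquad\text{for all }d_1,d_2,d_3,\tau\in Q .
\]
So $[d+\tau]_\cD-[d]_\cD$ also depends only on $\tau$, and is additive in $\tau$. It therefore has order at most two and equals $u(\tau)$.

A neutral vector is a sum of terms $[x+h]_T-[x]_T$ whose values of $h$ sum to $0$. It is thus congruent to $u(0)\equiv0$. The bound on the coefficients follows, as only three lattices arise, one for each possible $Q$.
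\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
We choose all resources and chords greedily by Lemmas~\ref{lem:rich}(i) and~\ref{lem:sel}, avoiding $Z$, $X_0$ and the $O(pn)$ earlier choices. Take $2\lceil\gamma^{1/2}n\rceil$ converters of each kind. Call the first state \emph{idle} for half of them, and the second state idle for the rest. Let $Z'$ consist of $Z$ and the moving resources of the converters in both states. Their other resources are private.

For a class $c$, let $Z_c:=Z'\cap c$. Let $i_c$ be the number of members of $Z_c$ used when all converters are idle, and put
\[
m_c:=|Z_c|-i_c-|Y_0\cap c| .
\]
Since $\gamma\ll p$, we have $|Z_c|/2\le m_c\le|Z_c|$. Apply Lemma~\ref{lem:template} with $m=m_c$. Identify $J$ with a set $J_c$ of new resources of class $c$. Identify $|Z_c|$ vertices of $J'$ with $Z_c$, and delete the rest of $J'$. For each vertex of $I$, take a selector for its neighbourhood.

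Our gadget consists of all converters and selectors. Let $A$ consist of $Z'$, the sets $J_c$ and all private resources. The labels of pins are private, so (A1) holds.

Let $Y$ be as in (A2). Then $|Y|=|Y_0|$, so $\|\overline{Y_0}-\overline Y\|_1\le2\gamma n$. By Lemma~\ref{lem:lattice}, we can change the states of $O(\gamma n)$ converters so that the converters use exactly $i_c+|Y_0\cap c|-|Y\cap c|$ members of $Z_c$, for every $c$. None of these lies in $Z$. So exactly $m_c$ members of $Z_c\sm Y$ remain. By Lemma~\ref{lem:template}, the selectors can be set to use precisely these and $J_c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Constructing the labelling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants
\[
1/n\ll\eps\ll1/K\ll\gamma\ll p\ll\alpha\ll1 .
\]
We construct a labelling as in (S3).

\step{Step 1. Preparation}
Take a seed from Lemma~\ref{lem:seed}. Let $\kappa\in Q$ be the sum of the labels of the tails of the special arcs and of the differences and distances used by the seed. Give the isolated vertex $\infty$ of $F$ a label that the seed does not use, chosen so that
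\begin{equation}\label{eq:infty}
f(\infty)+\kappa\ \text{ equals the sum of all resources in }Q .
\end{equation}
Let $X_0$ consist of $f(\infty)$ and the resources and chords of the seed. By Lemma~\ref{lem:rich}(ii), there is a $\gamma$-rich set $Z$ disjoint from $X_0$, with $|Z|\le3pn$ and at least $pn/11$ members in each class.

Let $R_1$ be the union of the first $\lceil\alpha n\rceil$ segments, and let $R_2$ be the union of the next $\lceil2n/K\rceil$. Delete at most $2n/K$ vertices from $F-\infty-V(R_1\cup R_2)$ to obtain a digraph $F'$ whose components have at most $K$ vertices. Put
\[
t_\cV:=n-1-|R_1|-|F'|,\qquad t_\cD:=t_\cS:=\big\lfloor\big(n-1-e(R_1)-e(F')\big)/2\big\rfloor .
\]
These numbers are $O(n/K)$. Choose $Y_0\subseteq Z$ with $t_T$ members of each type $T$. Apply Lemma~\ref{lem:abs} to obtain a set $A$ and a gadget, which we call the \emph{absorber}. Its \emph{default state} is one that uses $A\sm Y_0$.

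\step{Step 2. Placing the absorber}
Place the cells of the seed and of the absorber on distinct sites of $R_1$. This is possible as $p\ll\alpha$. We label only the pins of the absorber for now. Its middle vertices are held back, and its arcs count as neither open nor paired until Step~5. If a two-arc cell lies on a triangle, the third arc is open and uses the chord. By (S1) and (A1), the labelling is proper.

Use Lemma~\ref{lem:patch}(i) to label the other vertices of $R_1$ outside the interiors of patches. Then fill all patches of $R_1$. We avoid $A$ throughout. This is possible by Lemma~\ref{lem:rich}(i), since only $O(\alpha n)$ resources are ever excluded. By (P2) and \eqref{eq:fill}, at most four arcs are left open.

\step{Step 3. Labelling most of $F$}
Let $U$ be the set of unused resources outside $A$. Together with the default state, the labelling so far uses $|R_1|+1$ labels, $e(R_1)/2+O(1)$ differences and $e(R_1)/2+O(1)$ distances. These account for all resources outside $U\cup Y_0$. By the choice of $Y_0$,
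\[
|U\cap\cV|=|F'|,\qquad |U\cap\cD|=e(F')/2+O(1),\qquad |U\cap\cS|=e(F')/2+O(1).
\]
Moreover, $U$ misses only $O(\alpha n)$ resources. So we can apply Lemma~\ref{lem:approx} to $F'$ and $U$. Afterwards at most $\eps n$ vertices of $F'$ are unlabelled, and the set $W$ of unused resources outside $A$ has size at most $\eps n$.

\step{Step 4. Covering the leftover}
Apart from the members of $W$, all new resources in this step are taken from $Z$. We need only $O(n/K)$ of them, so the richness of $Z$ applies throughout.

By (P1) and (P3), all but $O(1)$ sites of $R_2$ neither contain nor are adjacent to a labelled vertex. We use at most two such sites for each $w\in W$, as follows.
\begin{itemize}
\item If $w$ is a label, give it to a vertex of a site.
\item If $w$ is a difference, create an open arc $x\to x+w$.
\item If $w$ is a distance, create a pair $x\to x+d$ and $x-w+d\to x-w$.
\end{itemize}
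In the last two cases the other resources form a generic system in $x$, or in $x$ and $d$. Now every resource outside $A$ is in use.

Next, use Lemma~\ref{lem:patch}(i) to label every remaining vertex that is neither held back nor interior to a patch of $R_2$. Let $t$ be the number of patches of $R_2$. By (P2), at most $6t-8n/K$ arcs of $R_2$ are open. Outside $R_2$, at most $4n/K+\eps n+O(1)\le5n/K$ arcs are open. So there are at most $6(t-1)$ open arcs in all. Fill all patches of $R_2$ except one, say $P$. By \eqref{eq:fill}, this leaves $m\le4$ open arcs.

For the next calculation, put the absorber in its default state. The increments around each cycle sum to $0$. So do the increments of each pair, and those of the special arcs by (S2). Hence the increments of the $m$ open arcs sum to $-\delta(P)$. By (S2), the number of non-special arcs is even, so $m+e(P)$ is even. We can therefore label $P$ by Lemma~\ref{lem:patch}(iii). No arc is now open.

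\step{Step 5. Absorption}
Let $Y\subseteq Z$ be the set of resources of $Z$ used in Step~4. We claim that $\overline Y-\overline{Y_0}$ is neutral.

Put the absorber in its default state. This gives a labelling $f$ of all of $F$, possibly not proper, in which every non-special arc is paired. The number of uses of a resource $w$ is
\[
1+\mathbf 1[w\in Y]-\mathbf 1[w\in Y_0].
\]
By (S2), $f$ uses $n$ labels, $|\cD|$ differences and $|\cS|$ distances, counted with multiplicity. So $Y$ and $Y_0$ have equally many members of each type.

Now add up in $Q$ all the resources used by $f$, with multiplicity. Every vertex other than $\infty$ is the tail of exactly one arc. For a pair $x\to x+d$, $y+d\to y$, the two tails, the difference and the distance contribute
\[
x+(y+d)+d+(x-y)\in2\Gamma .
\]
So the total is $f(\infty)+\kappa$. By \eqref{eq:infty}, this is the sum of all resources. Hence $Y$ and $Y_0$ have the same sum in $Q$, which proves the claim.

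By (A2), the absorber has a state that uses precisely $A\sm Y$. We label the held-back vertices and pair the arcs of the absorber according to this state. Every resource is now used exactly once, and (S3) gives the required decomposition.
\end{proof}

\subsection{Consequences}
For Theorem~\ref{thm:hering}, apply Theorem~\ref{thm:main} to the near-factor with $(n-1)/k$ cycles of length $k$. Corollary~\ref{cor:odc} follows by taking $k=n-1$ and ignoring directions.

\begin{proof}[Proof of Corollary~\ref{cor:sols}]
In a self-orthogonal Latin square, the pair $(i,i)$ occurs exactly once. A fixed point of the permutation of $i$ gives one occurrence, and a $2$-cycle gives two. So the condition is necessary.

Conversely, if $\pi$ satisfies the condition, then its digraph without the loop is a near-factor $F$. Take an orthogonal decomposition into copies of $F$. Every vertex has outdegree $n-1$ in $\vec K_n$, so it is isolated in exactly one copy. Let $F_x$ be the copy in which $x$ is isolated. Put $L(x,x):=x$, and put $L(x,y):=i$ if the arc from $x$ to $y$ lies in $F_i$. Then $L$ is a Latin square in which every symbol has the cycle type of $\pi$. The pairs $(i,i)$ occur on the diagonal, and by orthogonality each pair $(i,j)$ with $i\ne j$ occurs exactly once.
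\end{proof}

\end{document}
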